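\documentclass{article} \textheight8.5in \textwidth6.5in
\begin{document}
\newtheorem{lem}{Lemma} \newtheorem{thr}{Theorem}
\newcommand{\qed}{\hfill\rule{1.2ex}{1.2ex}\medskip}

\title{Space Complexity of Functions by One Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin determined which sets of functions occur as the space complexities of
all algorithms for one computable function [Levin 74, 96]. His theorem
contains the Compression and Speed-up Theorems [Rabin 59, Blum 67]. Related
results are in [Schnorr Stumpf 75, Lynch 75, Meyer Winklmann 79]. A tight
version, accurate to an additive constant, is sketched in [Levin 96] and
expounded in [Seiferas Meyer 95].

That sketch makes three constructions in turn, each with its own rule for
discarding programs: a decreasing sequence of bounds, a single bound replacing
the sequence, and a predicate of this complexity. We give a proof with one
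construction and one rule. The permitted bounds and the algorithms to be
defeated go into a common list, which yields the predicate and its complexity
together. One short claim then gives both the upper and the lower bound.
The main text proves Levin's four theorems. The appendix obtains the tight
version from the same construction; only the simulation of machines changes.
\end{abstract}

\section*{Some Remarks}

Until the appendix, a {\em machine} is a deterministic Turing Machine with one
tape and any finite alphabet. With $n$ symbols it reads and writes integers in
base $n$. The {\em space} $p_B(x)$ is one less than the number of cells that
$B$ uses on $x$, input and output included; it is $\infty$ if $B(x)$ does not
halt. The relation $p_B(x)\le t$ is decidable. Functions of the form $p_B$ are
called {\em simple}. The binary length $l(x)\ge1$ of $x$ is $O(p(x)+1)$ for
each simple $p$.

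We treat total and partial recursive functions (t.r.f.\ and p.r.f.) together,
by fixing an r.e.\ domain $D$. For integers $c\ge1$ put $c*t=c(t+1)$.
Write $f\prec g$, or $g\succ f$, if
\[ \exists c\ \forall x\in D\quad f(x)\le c*g(x). \]
This relation is transitive. (The added 1 keeps the finitely many zeros of a
simple $g$ from mattering.)

A machine {\em computes} $F$ if the two agree wherever both are defined.
For p.r.f.\ $F,G$ with domain $D$, let
\[ M_F=\{p_B: B\mbox{ computes }F\},\qquad
   N_G=\{p: p\mbox{ is simple and }p\succ G\}. \]

\section*{Formulation of the Theorems.}

The theorems and their numbers are those of [Levin 96]. In the first three,
$D$ contains all inputs. The first says that every computable bound, simple or
not, is the exact complexity of a predicate.

\begin{thr} Every t.r.f.\ $G$ has a t.r.f.\ $F$, with values in $\{0,1\}$,
such that $M_F=N_G$. \end{thr}

The second says that no other complexities occur.

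\begin{thr} Every t.r.f.\ $F$ has a t.r.f.\ $G$ such that $M_F=N_G$. \end{thr}

Call a class $M$ of simple functions {\em canonical} if:
\begin{enumerate}
\item Some member of $M$ is finite on $D$.
\item $M$ contains every simple $p$ with $p\succ\min(f,g)$ for some $f,g\in M$.
\item There is a recursive $R$ such that
 $p_B\in M\Longleftrightarrow\exists a\forall b\,R(a,b,B)$ for all machines
 $B$.\footnote{Levin states this only for machines that output their own space.
 The two forms are equivalent: by Lemma 1(a) every simple function is the space
 of such a machine, and both being such a machine and the relation
 $p_B=p_{B'}$ are $\Pi^0_1$.}
\end{enumerate}

\begin{thr} The classes $M_F$ of t.r.f.\ $F$ are precisely the canonical
classes. \end{thr}

\begin{thr} For every r.e.\ set $D$, Theorems 1--3 hold with p.r.f.\ of domain
$D$ in place of t.r.f. \end{thr}

\section*{Proofs.}

Lemma 1 collects standard facts about simulation, and Lemma 2 checks
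definitions. The construction is in Lemma 3.

A {\em routine} is an algorithm that halts on every pair $(x,t)$ and uses space
$O(t+l(x))$. A {\em search} is a machine $E$ run without input; its space $p_E$
is a number or $\infty$. The tests in (b) and (d) below leave $x$ and $t$
intact, so a routine can combine and repeat them.

\begin{lem}\ \begin{itemize}
\item[(a)] For each routine $Q$, simple $p$ and $c\ge1$, some machine has space
 exactly $p$ and outputs $Q(x,c*p(x))$ whenever $p(x)<\infty$.
\item[(b)] For each machine $B$, a routine can test whether $p_B(x)\le t$ and,
 if so, output $B(x)$.
\item[(c)] For simple $f,g$ there is a simple $m$ with
 $m\prec\min(f,g)\prec m$.
\item[(d)] From a program listing machines $B_k$ and searches $E_k$
 $(k=0,1,\ldots)$ one can effectively obtain an increasing t.r.f.\ $h\ge1$ with
 this property. A routine can go in order through the $k$ with $h(k)\le t$,
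 testing for each whether $h(k)*p_{E_k}\le t$, whether $h(k)*p_{B_k}(x)\le t$
 and, in the latter case, whether $B_k(x)=0$.
\end{itemize}\end{lem}

\noindent{\bf Proof.}
(a) Run a machine of space $p$ on a copy of $x$, count the cells used, and run
$Q$. This finds $p(x)$ and the required output in space $O(p(x)+1)$. Tape
compression [Stearns Hartmanis Lewis 65] packs the computation into at most
$p(x)+1$ cells of a larger alphabet. (Let its size be a power of 2, so that
changing the base only regroups bits. Handle the finitely many $x$ with very
small $p(x)$ by a table.) Before halting, visit further cells until exactly
$p(x)+1$ are used.

(b) Simulate $B$ on $t+1$ cells. Stop if it needs more, or if its number of
steps exceeds the number $2^{O(t+1)}$ of its configurations.

(c) Apply (b) to machines of spaces $f$ and $g$, with $t=0,1,2,\ldots$ written
in unary, until one test succeeds. Let $m$ be the space used.

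(d) Let a program print the tables of $B_k,E_k$ for each $k$ in turn, taking at
least one new cell each time. Let $h(k)$ be the number of cells it has used on
finishing the $k$-th pair. This bounds the numbers of states and symbols of
both machines. The routine runs the program within $t$ cells, and simulates
each finished pair as in (b) on $r=\lfloor t/h(k)\rfloor$ cells. The simulated
tapes and step counters take $O(r\log(2h(k)))=O(t)$ bits, uniformly in $k$.
Converting $x$ to the base of $B_k$ takes $O(t+l(x))$ bits. \qed

\begin{lem} If $F,G$ are p.r.f.\ with domain $D$, then $M_F$ and $N_G$ are
canonical. \end{lem}

\noindent{\bf Proof.}
For condition 1, take a machine that evaluates $F$, and one that evaluates $G$
and then marks $G(x)+1$ cells. Both halt exactly on $D$.

Condition 2 for $N_G$ is immediate. For $M_F$, let $B,B'$ compute $F$, and let
$p$ be simple with $\min(p_B,p_{B'})\le c*p$ on $D$. By Lemma 1(b), a routine
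can output the value of the first of $B,B'$ whose space on $x$ is at most $t$,
or 0 if there is none. Lemma 1(a) turns it into a machine of space $p$
computing $F$.

For condition 3, $p_B\in N_G$ means that for some $c$ we have $G\le c*p_B$ on
$D$. Also $p_B\in M_F$ means that some $B'$ computes $F$ and has $p_{B'}=p_B$.
Once $c$ or $B'$ is given, a failure of these requirements is r.e. \qed

\begin{lem} For every canonical $M$ there are p.r.f.\ $F,G$ with domain $D$,
$F$ having values in $\{0,1\}$, such that $M=N_G=M_F$. \end{lem}

\noindent{\bf Proof.} {\em The list.}
Take $R$ from condition 3. Let $\varphi_e$ be the $e$-th p.r.f., for an $e$ to
be chosen shortly. We list {\em entries} $k=0,1,2,\ldots$, each consisting of a
machine $B_k$ and a search $E_k$ for evidence against it.
\begin{itemize}
\item The even entries, called {\em guards}, run through all pairs $(a,B)$.
 Here $B_k=B$, and $E_k$ looks for a $b$ violating $R(a,b,B)$.
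\item The odd entries, called {\em rivals}, run through all machines $B_k$.
 Here $E_k$ looks for an input on which $B_k$ and $\varphi_e$ are both defined
 and differ.
\end{itemize}
An entry is {\em sound} if its search never halts. Thus $M$ is the set of
functions $p_{B_k}$ of sound guards. By condition 1 we can take as entry 0,
independently of $e$, a sound guard with $p_{B_0}$ finite on $D$.

Take $h$ from Lemma 1(d). Given $x$, define the {\em leader} of {\em level}
$t\ge0$ as the least $k$, if any, such that
\begin{equation} h(k)*p_{B_k}(x)\ \le\ t\ <\ h(k)*p_{E_k}. \end{equation}
So an entry qualifies when the level has room for its machine but not for its
refutation. Only $k$ with $h(k)\le t$ can qualify, so the leader can be found
effectively.

\medskip{\em The functions.}
Let $x\in D$. Entry 0 leads all levels from $h(0)*p_{B_0}(x)$ up, so only
finitely many levels are led by rivals.
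\begin{quote}
Let $G(x)$ be the highest level led by a rival, and let $k$ be that rival.\\
Put $F(x)=1$ if $B_k(x)=0$, and $F(x)=0$ otherwise.
\end{quote}
If no level is led by a rival, put $F(x)=G(x)=0$. Outside $D$ leave both
undefined.

For every $e$, these are p.r.f.\ with domain $D$, and $F(x)$ is a p.r.f.\ of
the pair $(e,x)$. The Recursion Theorem [Kleene 38] states that each p.r.f.\
$\psi(e,x)$ has an $e$ with $\varphi_e=\psi(e,\cdot)$. So we can fix $e$ with
$\varphi_e=F$. Now $M_F$ is the set of functions $p_{B_k}$ of sound rivals.
Moreover, the rival that defines $F(x)$ is unsound, since it differs from $F$
at $x$.

\medskip{\bf Claim.} {\em For each sound entry $k$ there is a $c$ such that,
whenever $x\in D$ and $t=c*p_{B_k}(x)$ is finite, $G(x)<t$ and level $t$ is led
by a sound guard $j\le k$.}

\medskip Choose $c$ above $h(k)$ and above all the finite numbers
$h(j)*p_{E_j}$ with $j<k$. At every level from $t$ up, $k$ satisfies (1) and no
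unsound $j<k$ does. So all these levels have sound leaders $j\le k$. But level
$G(x)$ is 0 or has an unsound leader. Hence $G(x)<t$, and the leader of $t$ is
not a rival. This proves the Claim.

\medskip It remains to check three inclusions.

\medskip{\em $M\subseteq N_G$.} Each $p\in M$ is $p_{B_k}$ for a sound guard
$k$. The Claim gives $G\prec p$.

\medskip{\em $N_G\subseteq M_F$.} Let $Q(x,t)$ inspect the levels
$t,t-1,\ldots,0$ and stop at the first one led by a rival $k$. It outputs 1 if
$B_k(x)=0$, and 0 otherwise or if no such level is found. By Lemma 1(d), $Q$ is
a routine. If $x\in D$ and $t\ge G(x)$, it stops at level $G(x)$ and outputs
$F(x)$. So, for a simple $p$ with $G\le c*p$ on $D$, Lemma 1(a) gives a machine
of space $p$ computing $F$.

\medskip{\em $M_F\subseteq M$.} Each $p\in M_F$ is $p_{B_k}$ for a sound rival
$k$. Let $f_1,\ldots,f_n\in M$ be the functions $p_{B_j}$ of the sound guards
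$j\le k$. The Claim and (1) give $\min_i f_i\prec p$. By Lemma 1(c) and
condition 2, we can replace any two of the $f_i$ by one member of $M$ and keep
this relation. We end with a single $f\in M$ such that $f\prec p$.
So $p\in M$. \qed

\noindent{\bf Proof of Theorems 1--4.} Let $D$ be any r.e.\ set. By Lemma 2,
Lemma 3 applies to $M=N_G$, giving Theorem 1, and to $M=M_F$, giving Theorem 2.
Lemmas 2 and 3 are the two directions of Theorem 3. As $D$ was arbitrary,
Theorem 4 is proved as well. \qed

\section*{Appendix (additive accuracy).}

The same construction works with a fixed alphabet, additive constants, and no
lower limit on the space.

\paragraph{Model.} A machine now has a two-way read-only input tape with end
markers, a write-only output stream, and a one-way infinite work tape. (Levin
keeps the input in read-only ``ink'' on the work tape instead, a choice he
calls inessential.) The work tape holds a {\em work string} over a fixed
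alphabet containing $0,1$, followed by blanks. Its single head senses the left
end and never passes the first blank. It can replace a symbol by another
nonblank one, and add or delete a symbol at the right end of the string.

The string is initially empty. The space $p_B(x)$ is the greatest length it
reaches, or $\infty$ if $B(x)$ does not halt. Put $c*t=c+t$, so that $f\prec g$
means $f\le g+O(1)$ on $D$. A {\em routine} now receives $t$ as an arbitrary
work string of length $t$, always halts, and never makes the string longer than
$t$. The other definitions are unchanged.

\begin{thr} Theorems 1--4 hold in this model. Moreover, every canonical class
is $N_G=M_F$ for a predicate $F$ and a p.r.f.\ $G$, both with domain $D$, that
have this property: one routine, given any $x\in D$ and $t\ge G(x)$, outputs
$F(x)$ and leaves a work string of length $G(x)$. \end{thr}

In Levin's terms, $G$ is semiconstructible and $F$ is $G$-constructible.
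He starts from any $\Sigma^0_2$ set of machines, one of which has domain $D$,
and closes their spaces upward, under $\min$, and under subtracting constants.
The simple functions in this closure form a canonical class, so Theorem 5
covers it. Indeed, $p_B$ belongs to it iff $\min_i p_{B_i}\le c+p_B$ on $D$ for
some $c$ and some $B_1,\ldots,B_n$ in the set, and this inequality is
$\Pi^0_1$.

To prove Theorem 5, we only need Lemma 1 for the new model. The proofs of
Lemmas 2 and 3 then apply as written. The routine $Q$ of Lemma 3 goes down a
level by deleting a symbol, so it has the additional property.

\paragraph{Conventions.} Any fixed number of initial work cells can be kept in
the finite control. Keeping $c$ of them there changes the space $p$ to
$\max(p-c,0)$.

The {\em padded simulation} of $B$ stores the work string $w$ of $B$ as
$w10\cdots0$, with the last 1 standing for the first blank. This 1 is
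recognized by crossing the zeros to its right and coming back. It moves when
$B$ adds or deletes a symbol. The actual string never shrinks, and grows only
when no padding zeros are left. So its length is $p_B(x)+1$ when $B(x)$ halts.

A {\em tester} for $B$ starts on $x$ and any work string of length $r$, and
keeps this length. It halts with both heads at the left, and its final state
tells whether $p_B(x)\le r$ and, if so, whether $B(x)=0$.

\paragraph{Construction.} We first obtain a tester effectively from $B$, by the
backward search of [Sipser 80]. Keep one extra cell in the finite control, and
consider the padded simulation of $B$ on $r+1$ cells, starting from $10^r$ and
with output suppressed. If $B$ needs more room, it just stops. If $B$ halts, it
fills the string with zeros, moves both heads to the left, and stops in one of
two special states, according to whether the output was 0. For given $x,r$ this
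defines two final configurations.

Every configuration has at most one successor, so those leading to a given
final one form a finite tree. A node differs from its parent only in the state
and at the heads, and the children of a node are distinguished by the
transitions leading from them. So the tree can be traversed depth-first with
only the current node on the tapes: on going up, the finite control remembers
the transition used and proceeds to the next child. The tester traverses both
trees, looking for the initial configuration. This needs checking only when
both heads are at the left, and then a sweep over the string and back suffices.

Now we prove the four parts of Lemma 1.

(a) Run the padded simulation of a machine of space $p$, with output
suppressed. Lengthen the string to $p(x)+c$ and run $Q$. The space is exactly
$p(x)+c$. Move $c$ cells into the finite control.

(b) Run the tester. If it succeeds, run the padded simulation with output.

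(c) Run the testers for machines of spaces $f,g$ on strings of lengths
$0,1,2,\ldots$ until one succeeds. The space is exactly $\min(f,g)$.

(d) Let $T_k$ run the testers of $B_k$ and $E_k$ in turn. Take a program that
prints the tables of $T_0,T_1,\ldots$ on a tape with several tracks, pausing
after each. The routine runs it in a {\em block} at the left end of the work
string. Each cell of the program is coded by a fixed-length group of bits. The
two end groups are flagged, so the head can find both ends from inside the
block. Let the block grow between pauses and never shrink, and let $h(k)$ be
its length at the pause for $T_k$. If it would outgrow the string, all $k$ with
$h(k)\le t$ have been treated.

At the pause for $T_k$, the remaining $t-h(k)$ cells serve as the work string
of $T_k$. The block is kept just to the left of the cell that $T_k$ scans, with
the current state marked in the table. To perform a step, the routine looks it
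up, rewrites the scanned cell, and moves the input head. It follows the work
head by shifting the block one cell, carrying a symbol across it. No cells are
added. When $T_k$ halts, the block is back at the left end and the printing can
resume. The routine has learned whether $p_{B_k}(x)$ and $p_{E_k}$ are at most
$t-h(k)$ and, if the former is, whether $B_k(x)=0$. \qed

\subsection*{Acknowledgments}

The theorems are Levin's. Defeating the first eligible program and then
discarding it goes back to [Rabin 59, Blum 67]. From the appendix of [Levin 96]
we take three devices: attaching the $\Sigma^0_2$ witness to a program, charging
a program's size to its space, and discarding it once its refutation fits in
the available space. A footnote there also uses disagreement with the predicate
under construction as the refutation. The backward search is Sipser's, and
carrying a program along with the head is standard (see [Levin 20, Sec.~2.1]).
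What we add is the common list of guards and rivals, and the definition of both
$F$ and $G$ by the highest level that a rival leads.

\section*{References}
{\small\begin{description}\itemsep0pt
\item[{[Blum 67]}] M.~Blum. A machine-independent theory of the complexity of
 recursive functions. {\em J.~ACM} 14:322--336, 1967.
\item[{[Kleene 38]}] S.~C.~Kleene. On notation for ordinal numbers.
 {\em J.~Symbolic Logic} 3:150--155, 1938.
\item[{[Levin 74]}] L.~A.~Levin. Russian original of [Levin 96]. In
 {\em Complexity of Algorithms and Computations}, Mir, Moscow, 1974.
\item[{[Levin 96]}] L.~A.~Levin. Computational complexity of functions.
 {\em Theoretical Computer Science} 157:267--271, 1996. arXiv:1411.3010.
\item[{[Levin 20]}] L.~A.~Levin. Fundamentals of computing. arXiv:2005.06436.
\item[{[Lynch 75]}] N.~Lynch. ``Helping'': several formalizations.
 {\em J.~Symbolic Logic} 40:555--566, 1975.
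\item[{[Meyer Winklmann 79]}] A.~R.~Meyer, K.~Winklmann. The fundamental
 theorem of complexity theory. {\em Mathematical Centre Tracts} 108:97--112,
 1979.
\item[{[Rabin 59]}] M.~O.~Rabin. Speed of computation of functions and
 classification of recursive sets. {\em Third Convention of Scientific
 Societies}, Israel, 1959.
\item[{[Schnorr Stumpf 75]}] C.~P.~Schnorr, G.~Stumpf. A characterization of
 complexity sequences. {\em Z.~Math.\ Logik Grundlagen Math.} 21:47--56, 1975.
\item[{[Seiferas Meyer 95]}] J.~I.~Seiferas, A.~R.~Meyer. Characterization of
 realizable space complexities. {\em Annals of Pure and Applied Logic}
 73:171--190, 1995.
\item[{[Sipser 80]}] M.~Sipser. Halting space-bounded computations.
 {\em Theoretical Computer Science} 10:335--338, 1980.
\item[{[Stearns Hartmanis Lewis 65]}] R.~E.~Stearns, J.~Hartmanis,
 P.~M.~Lewis~II. Hierarchies of memory limited computations. {\em Sixth
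 Symposium on Switching Circuit Theory and Logical Design}, 179--190, 1965.
\end{description}}

\end{document}
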